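\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz-cd}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\field}{\mathbf{k}}
\newcommand{\B}{\mathcal{B}}
\renewcommand{\phi}{\varphi}
\DeclareMathOperator{\Ima}{Im}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\rank}{rank}

\title{A short proof of the local characterization\\ of rectangle-decomposable persistence modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Botnan, Lebovici and Oudot showed that a 2-parameter persistence module over a finite grid is a direct sum of rectangle modules exactly when all its restrictions to squares are. We give a one-page proof that uses only elementary linear algebra. Take a largest rectangle across which the structure map is non-zero. The local condition, applied to four squares, then exhibits a direct summand supported on that rectangle. As a complement, a compactness argument carries the theorem over to pointwise finite-dimensional modules indexed by the product of any two totally ordered sets, as conjectured by the same authors.
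\end{abstract}

\noindent\textbf{Keywords:} multiparameter persistence, rectangle modules, weak exactness.

\section{Introduction}

Fix a field $\field$ and two totally ordered sets $X$ and $Y$. Points of $X\times Y$ are written $s=(s_x,s_y)$ and compared coordinatewise. A \emph{persistence module} $M$ over $X\times Y$ is a functor from this poset to $\field$-vector spaces. We denote its spaces by $M_s$ and its structure maps by $\rho_s^t\colon M_s\to M_t$, for $s\leq t$. Morphisms are natural transformations. All modules in this paper are \emph{pointwise finite-dimensional} (pfd), that is, every $M_s$ has finite dimension.

A \emph{rectangle} is a product $R=I\times J$ of non-empty intervals $I\subseteq X$ and $J\subseteq Y$. An example is $[s,t]=\{u \mid s\leq u\leq t\}$, and over a finite grid there are no others. The \emph{rectangle module} $\field_R$ has the space $\field$ at the points of $R$, identity maps between them, and zero spaces elsewhere. A module is \emph{rectangle-decomposable} if it is isomorphic to a direct sum of rectangle modules. With one parameter, every pfd module splits into interval modules~\cite{BCB,CB}. With two, rectangle-decomposability is a real restriction, and the following condition detects it.

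\begin{definition}[Weak exactness~\cite{BLO22}]\label{def:geom}
A module $M$ over $X\times Y$ is \emph{weakly exact} if, for all $s\leq t$, the diagram
\begin{equation}\label{eq:square}
\begin{tikzcd}
M_{(s_x,t_y)} \arrow[r] & M_t\\
M_s \arrow[u]\arrow[r] & M_{(t_x,s_y)} \arrow[u]
\end{tikzcd}
\end{equation}
is rectangle-decomposable as a module over $\{0,1\}^2$. In other words, its barcode consists of vertices, edges and copies of the whole square.
\end{definition}

\begin{theorem}[Botnan, Lebovici and Oudot~\cite{BLO22}]\label{thm:main}
For finite $X,Y\subseteq\R$, a pfd module over $X\times Y$ is weakly exact if and only if it is rectangle-decomposable.
\end{theorem}

This extends, over finite grids, the local characterization of block-decomposable modules due to Cochoy and Oudot~\cite{CO} and to Botnan and Crawley-Boevey~\cite{BCB}. We know of two earlier proofs. The original one~\cite{BLO22} is an induction on the size of the grid. It starts from Gabriel's theorem, and it eliminates a hypothetical indecomposable counterexample in five successive claims, using injective modules, duality, and exchanges of summands in the decompositions of restrictions. The second one~\cite{BLO23} is considerably longer. It adapts the functorial filtrations of~\cite{CB,CO}, and it applies whenever every interval of $X$ or $Y$ has a countable coinitial subset.

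Both proofs face the same obstacle: a vector of a weakly exact module need not generate a rectangle module.

\begin{example}\label{ex:hook}
Over $\{0,1\}^2$, let $M=\field_{\{0,1\}\times\{0\}}\oplus\field_{\{0\}\times\{0,1\}}$. The vector $(1,1)\in M_{(0,0)}=\field^2$ survives both to the right and upwards, so it generates a submodule supported on three vertices. Subtracting the vector $(0,1)$ leaves its image on the right unchanged, and yields a generator of the first summand.
\end{example}

Our observation is that such a correction is always available, in both directions at once, if one works with a \emph{largest} rectangle $[s,t]$ such that $\rho_s^t\neq0$.

\medskip
\noindent\textbf{Contributions.}
\begin{itemize}
\item In Section~\ref{sec:finite} we prove Theorem~\ref{thm:main}, together with its algebraic form and the uniqueness of the decomposition. The proof writes down the inclusion of a rectangle summand and the projection onto it. It relies on no decomposition theorem, not even the one-parameter one, and on no other result from the literature.
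\item In Section~\ref{sec:infinite}, which the proof of Theorem~\ref{thm:main} does not use, we deduce the same statement for arbitrary totally ordered sets $X$ and $Y$ (Theorem~\ref{thm:general}). This recovers the main theorem of~\cite{BLO23} and removes its countability hypothesis, as conjectured there. The unrestricted statement is quoted in the introduction of~\cite{LLO}, with references to the papers above, but we are not aware of an earlier proof.
\end{itemize}

Several ingredients are borrowed. The algebraic form of weak exactness is from~\cite{BLO22}, where one also finds the case in which $[s,t]$ is the whole grid, and a one-directional version of the correction above. The kernels and images that we use are those from which the filtrations of~\cite{CB,CO,BLO23} are built. Splitting off a longest-lived vector by means of a linear form is a classical device, familiar from the Jordan normal form. The splitting criterion behind Claim~\ref{cl:split} is standard too; a quantitative version for all intervals is the multiplicity formula of Asashiba and Liu~\cite{AL}. What we add is that maximality and weak exactness together verify this criterion in a few lines.

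\section{Decomposition over finite grids}\label{sec:finite}

We work with the following reformulation of Definition~\ref{def:geom}.

\begin{definition}[Algebraic weak exactness~\cite{BLO22}]\label{def:alg}
A module $M$ over $X\times Y$ is \emph{algebraically weakly exact} if, for all $s\leq t$,
\begin{align}
\Ker\rho_s^t &= \Ker\rho_s^{(t_x,s_y)}+\Ker\rho_s^{(s_x,t_y)}, \tag{K}\label{eq:K}\\
\Ima\rho_s^t &= \Ima\rho_{(s_x,t_y)}^t\cap\Ima\rho_{(t_x,s_y)}^t. \tag{I}\label{eq:I}
\end{align}
\end{definition}

\begin{theorem}\label{thm:alg}
An algebraically weakly exact pfd module over a finite grid is a direct sum of rectangle modules, and the multiset of rectangles is unique.
\end{theorem}

Section~\ref{sec:prelim} reduces Theorem~\ref{thm:main} to this statement, and Section~\ref{sec:proof} proves it.

\subsection{Preliminary remarks on sums and extensions by zero}\label{sec:prelim}

Here $X$ and $Y$ are arbitrary totally ordered sets.

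\begin{lemma}\label{lem:easy}
\leavevmode
\begin{enumerate}
\item[(i)] A direct sum is algebraically weakly exact if and only if each of its summands is.
\item[(ii)] An algebraically weakly exact module over a rectangle $R\subseteq X\times Y$ remains so when extended by zero to $X\times Y$.
\item[(iii)] Rectangle-decomposable modules are weakly exact, and weakly exact modules are algebraically weakly exact.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Both sides of \eqref{eq:K} and \eqref{eq:I} are computed summand by summand.

(ii) Let $M$ be the extension and let $s\leq t$. If $s,t\in R$, then the whole square lies in $R$ and the identities hold by hypothesis. Otherwise $\rho_s^t=0$, and, $R$ being a product, one of $(t_x,s_y)$ and $(s_x,t_y)$ lies outside $R$. Then both sides of \eqref{eq:K} equal $M_s$, and both sides of \eqref{eq:I} are zero.

(iii) For a rectangle module, the diagram~\eqref{eq:square} is zero or a rectangle module over $\{0,1\}^2$. This gives the first assertion. Next, a rectangle module is the extension by zero of a constant module, so it is algebraically weakly exact by~(ii). By~(i), the identities \eqref{eq:K} and \eqref{eq:I} therefore hold whenever \eqref{eq:square} is rectangle-decomposable.
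\end{proof}

Theorem~\ref{thm:main} follows at once from Lemma~\ref{lem:easy}(iii) and Theorem~\ref{thm:alg}.

\subsection{Proof of Theorem~\ref{thm:alg}}\label{sec:proof}

Identify the grid with a rectangle of $\Z^2$ and extend the module by zero. By Lemma~\ref{lem:easy}(ii), we obtain an algebraically weakly exact module $M$ over $\Z^2$ of finite total dimension $\sum_u\dim M_u$. Assuming $M\neq0$, we will find a rectangle summand.

The set of pairs $s\leq t$ with $\rho_s^t\neq0$ is finite, and it is non-empty because $s=t$ is allowed. Choose such a pair for which the rectangle $R=[s,t]$ has the most points. Consider the following subspaces of $M_s$ (left) and of $M_t$ (right):
\begin{align*}
A=\Ker\rho_s^{(t_x,s_y)}\ &\subseteq\ A'=\Ker\rho_s^{(t_x+1,s_y)}, &
C=\Ima\rho_{(s_x,t_y)}^t\ &\supseteq\ C'=\Ima\rho_{(s_x-1,t_y)}^t,\\
B=\Ker\rho_s^{(s_x,t_y)}\ &\subseteq\ B'=\Ker\rho_s^{(s_x,t_y+1)}, &
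D=\Ima\rho_{(t_x,s_y)}^t\ &\supseteq\ D'=\Ima\rho_{(t_x,s_y-1)}^t.
\end{align*}
By maximality, enlarging $R$ by one step in any of the four directions gives a zero map. Applying \eqref{eq:K} to $\rho_s^{(t_x+1,t_y)}=0$ and $\rho_s^{(t_x,t_y+1)}=0$, and \eqref{eq:I} to $\rho_{(s_x-1,s_y)}^t=0$ and $\rho_{(s_x,s_y-1)}^t=0$, we get
\begin{equation}\label{eq:four}
A'+B=M_s,\qquad A+B'=M_s,\qquad C'\cap D=0,\qquad C\cap D'=0.
\end{equation}
Fix $z\in M_s$ such that $w=\rho_s^t(z)$ is non-zero.

\begin{claim}\label{cl:vector}
There is a vector $v\in A'\cap B'$ with $\rho_s^t(v)=w$.
\end{claim}
\begin{proof}
By \eqref{eq:four}, write $z=a'+b=a+b'$ with $a\in A$, $a'\in A'$, $b\in B$ and $b'\in B'$. Set $v=z-a-b$. Then $v=a'-a\in A'$ and $v=b'-b\in B'$. Since $\rho_s^t$ kills $A$ and $B$, it sends $v$ to $w$.
\end{proof}

\begin{claim}\label{cl:form}
There is a linear form $\phi$ on $M_t$ that vanishes on $C'+D'$ and has $\phi(w)=1$.
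\end{claim}
\begin{proof}
We must show that $w\notin C'+D'$. Note that $w\in\Ima\rho_s^t\subseteq C\cap D$. If $w=c'+d'$ with $c'\in C'$ and $d'\in D'$, then $c'=w-d'\in C'\cap D$ and $d'=w-c'\in C\cap D'$. By \eqref{eq:four} both vanish, contradicting $w\neq0$.
\end{proof}

\begin{claim}\label{cl:split}
The module $\field_R$ is a direct summand of $M$.
\end{claim}
\begin{proof}
Define $f\colon\field_R\to M$ and $g\colon M\to\field_R$ by
\[
f_u(1)=\rho_s^u(v),\qquad g_u=\phi\circ\rho_u^t\qquad(u\in R),
\]
and by zero outside $R$. Naturality along $u\leq u'$ is automatic except in two cases.
\begin{itemize}
\item For $f$, when $u\in R$ and $u'\notin R$, we need $\rho_s^{u'}(v)=0$. Here $u'\geq(t_x+1,s_y)$ or $u'\geq(s_x,t_y+1)$, so this follows from $v\in A'\cap B'$.
\item For $g$, when $u\notin R$ and $u'\in R$, we need $\phi\circ\rho_u^t=0$. Here $u\leq(s_x-1,t_y)$ or $u\leq(t_x,s_y-1)$, so $\Ima\rho_u^t$ lies in $C'$ or in $D'$, where $\phi$ vanishes.
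\end{itemize}
Finally, $g_uf_u(1)=\phi(w)=1$ for all $u\in R$. Thus $g\circ f$ is the identity, and $M\cong\field_R\oplus\Ker g$.
\end{proof}

The module $\Ker g$ is algebraically weakly exact by Lemma~\ref{lem:easy}(i), and its total dimension is smaller than that of $M$. By induction, $M$ is a direct sum of rectangle modules. Their rectangles lie in the original grid, since $M$ vanishes outside it.

For uniqueness, let $m(Q)$ be the multiplicity of a rectangle $Q$ in any such decomposition. For all $u\leq u'$ we have $\rank\rho_u^{u'}=\sum_{Q\supseteq[u,u']}m(Q)$. This determines the multiplicities, by descending induction on the size of the rectangle. \qed

\section{Extension to arbitrary totally ordered sets}\label{sec:infinite}

\begin{theorem}\label{thm:general}
For any totally ordered sets $X$ and $Y$, a pfd module over $X\times Y$ is weakly exact if and only if it is rectangle-decomposable.
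\end{theorem}

We use one outside result, due to Botnan and Crawley-Boevey~\cite[Theorem~1.1]{BCB}: \emph{every pfd persistence module over a poset is a direct sum of indecomposable modules}. We also use the following well-known form of linear compactness. Arguments of this kind, phrased with inverse limits, appear in the one-parameter setting in~\cite{GK}.

\begin{lemma}\label{lem:compact}
Consider a system of linear equations over $\field$, each involving finitely many unknowns. If every finite subsystem has a solution, then so does the whole system.
\end{lemma}
\begin{proof}
Write the equations as $\ell_i=c_i$, where $c_i\in\field$ and $\ell_i$ belongs to the vector space $V$ having the unknowns as a basis. A relation $\sum\lambda_i\ell_i=0$ involves finitely many equations. These have a common solution, so $\sum\lambda_ic_i=0$. Hence $\ell_i\mapsto c_i$ defines a linear form on the span of the $\ell_i$. Any extension of this form to $V$ is a solution.
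\end{proof}

\subsection*{Proof of Theorem~\ref{thm:general}}

By Lemma~\ref{lem:easy} and the result quoted above, it suffices to show that an indecomposable, algebraically weakly exact pfd module $M$ has a rectangle summand. Fix $p$ with $M_p\neq0$. In this proof, a \emph{grid} is a finite product $G=X'\times Y'\subseteq X\times Y$ containing $p$. Every finite subset of $X\times Y$ lies in a grid. Theorem~\ref{thm:alg} decomposes each restriction $M|_G$, and we let $\B_G$ be the set of rectangles of $G$ that contain $p$ and occur in this decomposition.

\begin{claim}\label{cl:R}
There are a rectangle $R$ of $X\times Y$ and a grid $G_0$ such that $R\cap G\in\B_G$ for every grid $G\supseteq G_0$.
\end{claim}
\begin{proof}
We have $1\leq|\B_G|\leq\dim M_p$. For grids $G\subseteq H$, a decomposition of $M|_H$ restricts to one of $M|_G$. By uniqueness, $Q\mapsto Q\cap G$ is therefore a surjection $\B_H\to\B_G$. Choose $G_0$ with $|\B_{G_0}|$ maximal, and pick $Q_0\in\B_{G_0}$. For $G\supseteq G_0$ the map $\B_G\to\B_{G_0}$ is bijective, so $Q_0$ has a unique preimage $Q_G$. It follows that $Q_H\cap G=Q_G$ whenever $G_0\subseteq G\subseteq H$. Hence the union $R$ of the $Q_G$ satisfies $R\cap G=Q_G$ for all $G\supseteq G_0$.

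A non-empty set is a rectangle exactly when, along with any two points, it contains every point lying between them in each coordinate. This condition involves three points at a time, so $R$ inherits it from the $Q_G$.
\end{proof}

\begin{claim}\label{cl:R-splits}
The module $\field_R$ is a direct summand of $M$.
\end{claim}
\begin{proof}
For each grid $G$, consider the subspaces
\[
E_G=\{f_p(1)\mid f\in\Hom(\field_R|_G,M|_G)\}\subseteq M_p,\qquad
F_G=\{g_p\mid g\in\Hom(M|_G,\field_R|_G)\}\subseteq M_p^*.
\]
They can only shrink as $G$ grows. Among the grids containing $G_0$, choose $G_1$ minimizing $\dim E_G+\dim F_G$. Then $E_G=E_{G_1}$ and $F_G=F_{G_1}$ for all $G\supseteq G_1$. By Claim~\ref{cl:R}, $\field_R|_{G_1}$ is a summand of $M|_{G_1}$, so there are $v\in E_{G_1}$ and $\phi\in F_{G_1}$ with $\phi(v)=1$.

Choose a basis of each $M_u$. The morphisms $f\colon\field_R\to M$ with $f_p(1)=v$ are the solutions of a linear system in the matrix entries of the maps $f_u$, and each equation has finitely many unknowns. A finite subsystem only involves indices in some grid $G\supseteq G_1$, so it is solvable because $v\in E_G$. By Lemma~\ref{lem:compact}, such a morphism $f$ exists. In the same way, there is a morphism $g\colon M\to\field_R$ with $g_p=\phi$.

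The endomorphism $g\circ f$ of $\field_R$ is the identity at $p$. Every point of $R$ has a common upper bound with $p$ in $R$, so by naturality $g\circ f$ is the identity everywhere.
\end{proof}

As $M$ is indecomposable, $M\cong\field_R$. This completes the proof of Theorem~\ref{thm:general}. \qed

\end{document}
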